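\documentclass[a4paper,runningheads]{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tmo}[1]{\mathit{to}[#1]}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\En}{\mathit{En}}
\newcommand{\obs}{\mathit{obs}}
\newcommand{\out}{\mathit{out}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\natplus}{\mathbb{N}^{>0}}
\newcommand{\LMMT}{L^{\#}_{\mathrm{MMT}}}

\begin{document}

\title{The Cost of Timers in Active Learning\\ of Mealy Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Cost of Timers in Active Learning}
\institute{}
\maketitle

\begin{abstract}
We determine how the cost of learning a Mealy machine with $n$ states and $k$ timers depends on $k$. The known bounds on queries, time and model size are all factorial in $k$. We give an algorithm that asks $O(nk)$ equivalence queries, returns a machine with timer renamings and at most $n$ states, and runs in time $k!$ times a polynomial. A second learner asks polynomially many queries in total, at the price of very large hypotheses. Finally, we prove unconditionally that the factor $k!$ in the running time cannot be lowered to $(k!)^{1-\epsilon}$. In particular, these machines are not learnable in polynomial time.
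\end{abstract}

\section{Introduction}

Active automata learning builds a state machine for a black-box system from the answers to queries~\cite{Angluin87}. For ordinary Mealy machines polynomial time suffices, for instance with the $L^{\#}$ algorithm~\cite{VGRW22}. Many systems also react to the passing of time, and one would like to know what this costs the learner.

There are learning algorithms for deterministic timed automata~\cite{Waga23} and for subclasses such as one-clock automata~\cite{DGS26}. \emph{Timers}, which count down and cause an observable timeout, give a simpler description of timing. Machines with one timer can be learned by a reduction to ordinary Mealy machines~\cite{VEB23}, and Kogel et al.~\cite{KKG23} handle several timers under locality restrictions. General Mealy machines with timers (MMTs) were first learned by Bruy\`ere, Garhewal, P\'erez, Staquet and Vaandrager~\cite{BGPSV}. Their algorithm $\LMMT$ is polynomial in the number $n$ of states, the number of inputs and the length of counterexamples. However, their bounds on the number of queries, the running time and the size of the result are factorial in the number $k$ of timers, because the timers of two states can be matched in $k!$ ways. We know of no later improvement, and of no lower bound that accounts for the factorial.

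The same matching problem arises for automata with registers. Moerman et al.~\cite{MSSKS17} learn nominal automata and measure progress by the number of orbits, the size of supports and the local symmetry groups. Fujinami~\cite{Fujinami26} obtains polynomially many equivalence queries and factorially many membership queries for a fixed alphabet dimension, and Zhou~\cite{Zhou24} gives query bounds with the number of registers in the exponent. Balachander et al.~\cite{BFGT25} reach polynomial time for a fixed permutation policy, with an additional oracle that reveals the stored values. These results do not apply directly to timers: a hypothesis is judged by its timed behavior, so a wrongly guessed timer changes which runs are feasible.

Our main contribution settles the dependence on $k$ in the main theorem of~\cite{BGPSV}. The upper bounds are summarized in Table~\ref{tab:bounds}.
\begin{itemize}
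\item Theorem~\ref{thm:main} makes the number of equivalence queries and the size of the result polynomial, and leaves a single factor $k!$ in the time. The result is a generalized MMT in the sense of~\cite{BGPSV}, that is, it may rename timers.
\item Theorem~\ref{thm:queries} makes the total number of queries polynomial. It also drops the hypothesis of~\cite{BGPSV} that all runs of the target are feasible, but it has no useful time bound.
\item Theorem~\ref{thm:lower} shows that the time bound of Theorem~\ref{thm:main} is optimal up to a factor $(k!)^{o(1)}$, and that the learner of Theorem~\ref{thm:queries} cannot avoid large hypotheses.
\end{itemize}

\begin{table}[t]
\centering
\caption{Upper bounds. The first column is from the proof of~\cite[Theorem~1]{BGPSV}.}\label{tab:bounds}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\toprule
 & $\LMMT$ & Theorem~\ref{thm:main} & Theorem~\ref{thm:queries}\\
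\midrule
Equivalence queries & $n^4k^2\,16^k\,k!$ & $n+5nk/2$ & $\poly$\\
Other queries & $64^k(k!)^2\cdot\poly$ & $k!\cdot\poly$ & $\poly$\\
Result, with renamings & $n2^k$ states & $n$ states & --\\
Result, without renamings & $n2^kk!$ states & $n\,k!$ states & shortest possible\\
\bottomrule
\end{tabular}
\end{table}

Several tools are borrowed. The progress measure is that of~\cite{MSSKS17}, and subgroup chains were used for register automata in~\cite{MRT15}. Our tests resemble the symbolic suffixes of~\cite{CHJS16}, and we decompose counterexamples in the manner of Rivest and Schapire~\cite{RS93}. Theorem~\ref{thm:queries} rests on the halving method~\cite{Angluin88,Littlestone88}, and Theorem~\ref{thm:lower} on the adversary method of~\cite{Angluin90,HPRW96}. The new ingredients are the passage between timed and untimed behavior, the evaluation of tests without knowing the active timers, and the hard families of machines.

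\section{Mealy Machines with Timers}

We recall the model of~\cite{BGPSV}, starting from its generalized form. Fix finite non-empty sets $I$ of inputs and $O$ of outputs.

\begin{definition}[gMMT and MMT]
A \emph{generalized Mealy machine with timers} (gMMT) has a finite set $X$ of timers, a finite set $Q$ of states, and a set $\chi(q)\subseteq X$ of \emph{active} timers for each state. The initial state $q_0$ has $\chi(q_0)=\emptyset$. For each state $q$ and each action $a\in I\cup\{\tmo{x}\mid x\in\chi(q)\}$ there is at most one transition. It has a target $q'$, an output, and an injective \emph{update} $\rho\colon\chi(q')\to\chi(q)\cup\natplus$. The update takes at most one integer value, and does not take the value $x$ if $a=\tmo{x}$.

If $\rho(y)=c\in\natplus$, the transition \emph{starts} $y$ with the constant $c$. If $\rho(y)=x$, then $y$ \emph{continues} $x$. Timers that are not continued are \emph{stopped}. An \emph{MMT} is a gMMT in which a timer is only ever continued by itself, and a $\tmo{x}$-transition starts no timer other than $x$.
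\end{definition}

In particular, a timer that times out is always stopped or restarted. A machine is \emph{total} if every action has a transition. To \emph{totalize} a machine, we add the missing transitions, with target $q_0$ and some output.

\subsection{Timed Semantics}

Runs begin in $q_0$. A timer that is active after $i$ transitions of a run has a \emph{cause} $(c,j)$: it was started with $c$ by the $j$-th transition and has been continued since. We call $j$ its \emph{position}. Distinct active timers have distinct positions.

A \emph{schedule} for a run of length $h$ is a sequence of reals $0\le\theta_1\le\dots\le\theta_{h+1}$. It gives the times of the transitions and the time at which the run ends. It is \emph{legal} if the following hold for $1\le i\le h$.
\begin{description}
\item[(S1)] If transition $i$ is the timeout of a timer with cause $(c,j)$, then $\theta_i=\theta_j+c$.
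\item[(S2)] If a timer with cause $(c,j)$ is active after transition $i$, then $\theta_{i+1}\le\theta_j+c$.
\end{description}
Legal schedules are exactly the timed runs of~\cite{BGPSV}, in which this timer has the value $\theta_j+c-\theta$ at time $\theta$.

A run is \emph{feasible} if it has a legal schedule. An active timer with cause $(c,j)$ is \emph{enabled} at the end of the run if some legal schedule has $\theta_{h+1}=\theta_j+c$. A machine is \emph{complete} if, after every feasible run, it has transitions for all inputs and all enabled timers. Total machines are complete. A complete machine is \emph{s-learnable} if all its runs are feasible. It is \emph{race-avoiding} if every feasible run has a legal schedule with $0<\theta_1<\dots<\theta_{h+1}$ in which (S2) is an equality only when the next transition is the timeout of that timer.

\subsection{Symbolic Semantics}

The \emph{symbolic word} of a run lists its actions, writing $\tmo{c,j}$ for the timeout of a timer with cause $(c,j)$. The word determines the run. Let $W(\M)$ be the set of words of all runs of $\M$, and $L(\M)$ the set of words of feasible runs. Both sets are prefix-closed. We write $u_i$ for the prefix of $u$ of length $i$.

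For $u\in W(\M)$, let $\out_\M(u)$ be the sequence of outputs. Let $\Act_\M(u)$ and $\En_\M(u)$ be the sets of causes of the active and of the enabled timers after $u$. If $\M$ is complete and $u\in L(\M)$, then
\begin{equation}\label{eq:next}
ua\in L(\M)\iff a\in I,\ \text{ or }\ a=\tmo{c,j}\text{ with }(c,j)\in\En_\M(u).
\end{equation}
Complete machines $\M$ and $\Hy$ are \emph{equivalent} if $L(\M)=L(\Hy)$ and their outputs agree on this language. A \emph{counterexample} is a word that lies in exactly one of the languages, or lies in both and has different outputs.

Renamings can be removed as in~\cite{BGPSV}. Suppose that a total gMMT has $n$ states, each with at most $k$ active timers. Pair each state with an injective assignment of $k$ names to its timers. Let continued timers keep their names, and give a started timer a free name, which on a timeout is the name just released. This yields an equivalent total MMT with at most $n\,k!$ states.

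\subsection{Learning framework}

The teacher holds a complete machine $\M$ and answers the three symbolic queries of~\cite{BGPSV}. For $u\in L(\M)$, an \emph{output query} returns $\out_\M(u)$ and a \emph{wait query} returns $\En_\M(u)$. An \emph{equivalence query} takes a complete hypothesis $\Hy$, given explicitly, and returns either \textbf{yes} or a counterexample. As in~\cite[Theorem~1]{BGPSV}, these are the queries we count.

Throughout, $n$ is the number of states of $\M$, and $k$ is the largest number of timers active in one state, so $k\le|X|$. The learner knows neither number. Complexity bounds must hold at every moment, with $\ell\ge1$ bounding the length of the counterexamples received so far. We write $\poly$ for a polynomial in $n$, $k$, $|I|$ and $\ell$. Constants and outputs are handled at unit cost.

Both of our learners reason about transitions only and never solve timing constraints of the target. The next two lemmas make this possible. The first says that a hypothesis has the right timing as soon as its active timers lie between the enabled and the active ones. It is proved in Appendix~\ref{app:sandwich}.

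\begin{lemma}\label{lem:sandwich}
Let $\V$ be a non-empty set of gMMTs whose languages all contain $u$. Suppose that for each $i\le|u|$ they all have the same set $E_i=\En(u_i)$. Let $\Hy$ be a gMMT with $u\in W(\Hy)$ and
\[
E_i\subseteq\Act_\Hy(u_i)\subseteq\bigcup_{\N\in\V}\Act_\N(u_i)\qquad\text{for all }i\le|u|.
\]
Then $u\in L(\Hy)$, and $\En_\Hy(u_i)=E_i$ for all $i\le|u|$.
\end{lemma}

\begin{lemma}\label{lem:notcex}
Let $\M$ and $\Hy$ be complete, and let $u$ be the longest prefix of $w$ in $L(\M)$. If $u\in L(\Hy)$, $\En_\Hy(u)=\En_\M(u)$ and $\out_\Hy(u)=\out_\M(u)$, then $w$ is not a counterexample.
\end{lemma}
\begin{proof}
This is clear if $u=w$. Otherwise $w$ has a prefix $ua\notin L(\M)$. By~\eqref{eq:next}, $ua\notin L(\Hy)$, so $w$ lies in neither language.\qed
\end{proof}

\section{Learning algorithm}\label{sec:algo}

In this section $\M$ is s-learnable. The algorithm keeps a set of words that serve as states, and a set of tests that tell them apart. It never commits to a list of timers before running a test. Instead it tries the test on all timers that can take part. The outcome then depends only on the state reached in $\M$, so no state is discovered twice. Moreover, a counterexample does not just refute one matching of timers: it reveals a timer, separates two states, or shrinks a group of symmetries. The proofs for this section are in Appendix~\ref{app:main}.

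\begin{theorem}\label{thm:main}
There is an algorithm that learns every s-learnable gMMT, and so every s-learnable MMT, with at most $n+5nk/2$ equivalence queries. Its running time and its number of output and wait queries are at most $k!\cdot\poly$. Every hypothesis, including the result, is a complete gMMT with at most $n$ states. If only MMTs are accepted as hypotheses, the same bounds hold with hypotheses of at most $n\,k!$ states.
\end{theorem}

The theorem applies to every s-learnable machine equivalent to $\M$. Hence the resulting gMMT has no more states than the smallest of them.

\subsection{Tests}

A \emph{continuation} is a word whose letters are inputs, \emph{old timeouts} $\tmo{y}$, and \emph{new timeouts} $\tmo{+j}$. It is executed from a state $q$ of a gMMT by following transitions, without regard to time. The letter $\tmo{y}$ refers to the timer called $y$ in $q$, under whatever name it has by then. The letter $\tmo{+j}$ refers to the timer started by the $j$-th letter of the continuation.

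The \emph{observation} $\obs(q,v)$ is $\bot$ if some letter of $v$ refers to a timer that is not active at that moment, or has no transition. Otherwise it is the sequence of pairs $(o_i,c_i)$ for $1\le i\le|v|$. Here $o_i$ is the $i$-th output, and $c_i$ is the constant started by the $i$-th letter if $\tmo{+i}$ occurs in $v$, and a blank otherwise. Constants of old timers are left out, since they need not be determined by $q$.

For $u\in L(\M)$, we name the timers of the state $q_u$ reached by $u$ by their positions. We write $\obs(u,v)$ for the observation from $q_u$ under this naming. Since $W(\M)=L(\M)$, the learner can compute it with at most $|v|$ wait queries and one output query: a wait query tells whether the next timeout is possible, and with which constant.

\begin{definition}[Tests and isomorphisms]
A \emph{test} is a continuation in which every old timeout has been replaced by $\tmo{*}$. We write $\tau[\bar\jmath]$ for the test $\tau$ with its stars filled in by the tuple $\bar\jmath$. For a set $T$ of tests and $u\in L(\M)$, let
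\[
R_T(u)=\{(\tau,\bar\jmath,\obs(u,\tau[\bar\jmath]))\mid\tau\in T,\ \obs(u,\tau[\bar\jmath])\ne\bot\}.
\]
The \emph{support} $K_T(u)$ is the set of positions that occur in these tuples $\bar\jmath$. A \emph{$T$-isomorphism} from $u$ to $u'$ is a bijection $K_T(u)\to K_T(u')$ that, applied to the tuples, maps $R_T(u)$ onto $R_T(u')$.
\end{definition}

The same definitions apply to states of $\M$, with timers in place of positions. The word $u$ is $T$-isomorphic to $q_u$. So words that reach the same state are $T$-isomorphic. If $T\subseteq T'$, then every $T'$-isomorphism restricts to a $T$-isomorphism.

\begin{example}
Suppose that the two inputs of a word $u$ start timers with constants $2$ and $1$. Either timer may expire first. Assume that the first timeout always has the same output, and that the output of the second tells which timer expired first. For $T=\{\tmo{*}\}$ we get $K_T(u)=\{1,2\}$, and exchanging $1$ and $2$ is a $T$-isomorphism from $u$ to itself. Adding the test $\tmo{*}\,\tmo{*}$ destroys this symmetry.
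\end{example}

\begin{lemma}\label{lem:cost}
The set $R_{\{\tau\}}(u)$ can be computed with at most $k!\,(|\tau|+1)$ queries. Let $U$ be a set of words for which $R_T$ is known. Then the $T$-isomorphism classes in $U$, with an isomorphism for each isomorphic pair, can be computed in time $k!$ times a polynomial in $k$ and the total size of $U$ and $T$.
\end{lemma}

A test $\tau$ is \emph{useful} for $T$ if some $T$-isomorphism between words of $L(\M)$ is not a $(T\cup\{\tau\})$-isomorphism. We obtain useful tests from a continuation $v$ in two ways.
\begin{description}
\item[(U1)] $\obs(u,v)\ne\bot$, and $v$ mentions a position outside $K_T(u)$. Then the test of $v$ enlarges the support of $u$, which breaks the identity on $K_T(u)$.
\item[(U2)] $\mu$ is a $T$-isomorphism from $u$ to $u'$, $v$ mentions only positions in $K_T(u)$, and $\obs(u,v)\ne\obs(u',\mu(v))$. Then the test of $v$ breaks $\mu$.
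\end{description}

\begin{lemma}\label{lem:progress}
At most $n-1+5nk/2$ useful tests can be added successively to any set of tests.
\end{lemma}

\subsection{Hypothesis construction}

The learner keeps a set $T$ of tests that contains $\tmo{*}$. It also keeps a prefix-closed \emph{basis} $B\subseteq L(\M)$ of words that are pairwise not $T$-isomorphic. Thus $|B|\le n$. The \emph{frontier} $F$ consists of the words $pa\in L(\M)$ with $p\in B$ and $a$ a letter. A hypothesis is built when two conditions hold.
\begin{description}
\item[(A)] Every word of $F$ is $T$-isomorphic to a word of $B$.
\item[(B)] $K_T(pa)\subseteq K_T(p)\cup\{|p|+1\}$ for every $pa\in F$.
\end{description}

We define a gMMT $\Hy^\circ$ with state set $B$ and initial state $\varepsilon$. The active timers of $p$ are the $x_j$ with $j\in K_T(p)$. These include all enabled timers, because $\tmo{*}\in T$.

For each $pa\in F$, choose $p'\in B$ and a $T$-isomorphism $\mu$ from $p'$ to $pa$. Add a transition from $p$ to $p'$ whose output is the last output of $\M$ on $pa$. Its action is $a$ if $a\in I$, and $\tmo{x_j}$ if $a=\tmo{c,j}$. Its update is
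\[
\rho(x_y)=\begin{cases}x_{\mu(y)}&\text{if }\mu(y)\le|p|,\\ \text{the constant that $\M$ starts on the last letter of $pa$}&\text{if }\mu(y)=|p|+1.\end{cases}
\]
In the second case the constant is known, since that timer has timed out in some test. The update is well formed by (B), and because a position that has just timed out is not in $K_T(pa)$. The hypothesis $\Hy$ is the totalization of $\Hy^\circ$.

Write $\obs^\circ(p,v)$ for the observation in $\Hy^\circ$ from $p$, where position $j$ names $x_j$. A \emph{disagreement} is a pair $(p,v)$ with $p\in B$ and $\obs^\circ(p,v)\ne\obs(p,v)$.

\begin{lemma}\label{lem:disagree}
From a disagreement $(p,v)$, a useful test of length at most $|v|$ can be found in polynomial time, using output and wait queries.
\end{lemma}

\begin{lemma}\label{lem:cex}
Let $\lambda$ be the length of the longest test in $T$. From a counterexample $w$ for $\Hy$, a disagreement $(p,v)$ with $|v|\le|w|+\lambda$ can be found in polynomial time, using output and wait queries.
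\end{lemma}

\subsection{Main loop}

Initially $B=\{\varepsilon\}$ and $T=\{\tmo{*}\}$. The algorithm keeps $R_T$ up to date on $B\cup F$, and repeatedly applies the first applicable rule.
\begin{description}
\item[Promotion] If (A) fails for a word of $F$, add this word to $B$.
\item[Support] If (B) fails for $pa$ and a position $j$, take an instance of a test in $T$ that mentions $j$ and whose observation after $pa$ is not $\bot$. Put $a$ in front and readdress the timeouts, to get a continuation of $p$. It mentions $j\notin K_T(p)$, so its test is useful by (U1). Add this test to $T$.
\item[Equivalence] Submit $\Hy$, and return it if the answer is \textbf{yes}. Otherwise add a useful test to $T$, using Lemmas~\ref{lem:cex} and~\ref{lem:disagree}.
\end{description}

\section{Learning with polynomially many queries}

If time and the size of hypotheses are not charged, the factorial disappears altogether. The target then need not be s-learnable. This matters because making a machine s-learnable requires a zone construction~\cite[Lemma~1]{BGPSV}, whose size depends on the constants.

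\begin{theorem}\label{thm:queries}
There is a learner that learns every complete gMMT with a number of equivalence queries polynomial in $n$, $k$ and $|I|$, and with at most $\ell+2$ output and wait queries per counterexample. Its hypotheses are complete MMTs. It returns an equivalent complete MMT whose encoding is as short as possible.
\end{theorem}

The hypothesis is a majority vote among the small machines that are consistent with the answers so far. A vote on timed behaviors need not obviously be realizable with timers. We therefore vote on \emph{causes}: a timer is active in the hypothesis if it is active in most candidates. By Lemma~\ref{lem:sandwich}, this hypothesis has the correct timing along any word on which most candidates have it. The proof is in Appendix~\ref{app:queries}.

\section{Lower bounds}\label{sec:lower}

We now show that few queries and small hypotheses cannot be had together. Hypotheses may be arbitrary complete gMMTs, and the final answer of the learner counts as an equivalence query. The proofs for this section are in Appendix~\ref{app:lower}.

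\begin{theorem}\label{thm:lower}
Let $I=O=\{0,1\}$ and $m\ge1$, and consider either of the following cases.
\begin{enumerate}
\item $k\ge2$ and $N=k!$. The targets are gMMTs with at most $3k+2m+1$ states.
\item $k=(t+1)r$ with $r\ge2$ and $t\ge1$, and $N=(r!)^t$. The targets are MMTs with $O(mk2^r)$ states.
\end{enumerate}
For every learner there are a race-avoiding s-learnable target of this kind with $|X|=k$, and a teacher, such that the learner asks at least $N$ queries or submits a hypothesis with at least $2^{m/(k+1)}$ states or timers. Until this happens, all counterexamples have length $O(mk)$.
\end{theorem}

\begin{corollary}\label{cor:lower}
The following hold even for race-avoiding s-learnable targets.
\begin{enumerate}
\item For no $\epsilon>0$ can MMTs be learned in time $(k!)^{1-\epsilon}\cdot\poly$.
\item For infinitely many $k$, learning MMTs with $O(k^5)$ states takes time $2^{\Omega(k\log\log k)}$.
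\item Learning gMMTs with $O(k^3)$ states takes time $\Omega(k!)$.
\end{enumerate}
The same bounds hold for the number of queries of any learner whose hypotheses have size $k^{O(k)}\cdot\poly$.
\end{corollary}

\subsection{Locks}

The hard machines scramble their timers by secret permutations selected by a word $b$. They then unscramble them according to a second word $b'$. Finally they output $1$ if the timers expire in the one correct order. The correct order is predictable if $b=b'$, and uniformly random otherwise. A learner that has not guessed a secret must therefore remember $b$.

Let $\Gamma$ be a finite group with unit $\mathrm{id}$. A \emph{key} $\alpha$ consists of elements $\alpha_{i,e}\in\Gamma$ for $1\le i\le m$ and $e\in\{0,1\}$. For $b\in\{0,1\}^m$, put $\alpha_b=\alpha_{m,b_m}\cdots\alpha_{1,b_1}$.

\begin{definition}[Lock family]
A \emph{lock family} over $\Gamma$ has a complete gMMT $\M_\alpha$ for each key, all with the same language $L$. Some words of $L$, all of one length $\ell_0$, are called \emph{full} and carry a label $(b,b',\pi)\in\{0,1\}^m\times\{0,1\}^m\times\Gamma$ that does not depend on the key. We require the following.
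\begin{description}
\item[(L1)] The last output of $\M_\alpha$ on a word is $1$ if the word is full and its label satisfies $\pi=\alpha_{b'}^{-1}\alpha_b$. It is $0$ otherwise.
\item[(L2)] There are words $u^b\in L$ and continuations $v^{b'}$ such that $u^b$ followed by $v^{b'}$ is full with label $(b,b',\mathrm{id})$. All the $v^{b'}$ mention the same set of at most $k$ positions in their old timeouts.
\end{description}
\end{definition}

\begin{lemma}\label{lem:adversary}
For every lock family and every learner, there are a key and a teacher such that the learner asks at least $|\Gamma|$ queries or submits a hypothesis with $|Q|\cdot|X|^k\ge2^m$. Until this happens, all counterexamples have length at most $\ell_0$.
\end{lemma}

Both of our families follow a \emph{script}, which is a fixed sequence of input slots and timeout slots. An input slot accepts either input. A run is full if it consists of the whole script. Full runs end in a sink, which has no timers and loops on inputs. An input in a timeout slot, or a timeout in an input slot, also leads to the sink. All outputs are $0$ unless stated otherwise.

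\subsection{Machines with renamings}\label{sec:gfamily}

Let $\Gamma=S_k$. The script has $k+2m$ input slots followed by $k$ timeout slots. Every active timer has a timeout transition.
\begin{itemize}
\item For $j\le k$, the $j$-th input starts $x_j$ with the constant $(k+1)^2+2m-j(k+1)$.
\item The next $m$ inputs are $b_1,\dots,b_m$. The input $b_i$ renames each $x_j$ to $x_{\eta(j)}$, where $\eta=\alpha_{i,b_i}$.
\item The next $m$ inputs are $b'_m,\dots,b'_1$. The input $b'_i$ renames in the same way, with $\eta=\alpha_{i,b'_i}^{-1}$.
\item After $i$ timeouts, the active timers are $x_{i+1},\dots,x_k$. The state holds a flag, initially set. A timeout of $x_j$ with $j\ne i+1$ clears the flag and renames $x_{i+1}$ to $x_j$. The last timeout outputs the flag.
\end{itemize}
The label of a full word is $(b,b',\pi)$, where the $j$-th timer started is the $\pi(j)$-th to expire.

\subsection{Machines without renamings}\label{sec:mfamily}

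An MMT cannot rename a timer, but it can let the timer expire and start another one on the next input. It must remember which timers have been replaced, so we replace them in blocks of size $r$.

Let $\Gamma=(S_r)^t$. There are $t+1$ banks of $r$ timers, and $x_{g,j}$ denotes timer $j$ of bank $g\bmod(t+1)$. The script consists of \emph{stages} $g=zt+\beta$, where $z\in\{0,\dots,2m+1\}$ is the \emph{layer} and $1\le\beta\le t$. The timers started in stage $g$ form \emph{generation} $g$.
\begin{itemize}
\item In layer $0$, stage $g$ has $r$ input slots. The $j$-th of them starts $x_{g,j}$.
\item In a layer $z$ with $1\le z\le2m$, stage $g$ has $r$ pairs of a timeout slot and an input slot. The first input of the layer is called its \emph{bit} $e$. Let $\eta$ be the $\beta$-th component of $\alpha_{z,e}$ if $z\le m$, and of $\alpha_{2m+1-z,e}^{-1}$ otherwise. In a timeout slot, any active $x_{g-t,j}$ may expire, and is stopped. The following input starts its \emph{child} $x_{g,\eta(j)}$.
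\item In layer $2m+1$, stage $g$ has $r$ timeout slots, in which the timers of generation $g-t$ expire. A flag records whether, in each stage of this layer, they did so in the order $x_{g-t,1},\dots,x_{g-t,r}$. The last timeout outputs the flag.
\end{itemize}
In every state, timeout transitions exist exactly for the active timers of the oldest active generation. Put $G=(2m+1)t$ and
\[
\Lambda=(r+1)^{G+t},\qquad \Delta_g=(r+1)^{G-g},\qquad D_g=\Lambda(g+t)^2\qquad(1-t\le g\le G).
\]
The $i$-th timer started in stage $g$ gets the constant
\[
c_{g,i}=D_g-D_{g-t}-i\Delta_{g-t},
\]
which has polynomially many bits in $m$ and $k$.

In the label of a full word, $b_i$ is the bit of layer $i$ and $b'_i$ is the bit of layer $2m+1-i$. To define $\pi$, follow children from the $j$-th timer of generation $\beta$ to its descendant in generation $2mt+\beta$. This descendant is the $\pi_\beta(j)$-th of its generation to expire.

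\begin{lemma}\label{lem:families}
Both constructions are lock families of race-avoiding s-learnable machines with $\ell_0=O(mk)$. The first has at most $3k+2m+1$ states. The second consists of MMTs with $O(mk2^r)$ states.
\end{lemma}

\section{Future work}

For gMMTs the factor $k!$ is exact, already with polynomially many states. For MMTs our bound $(k!)^{1-o(1)}$ uses $2^{o(k)}$ states. This determines the best exponent in any bound of the form $(k!)^{c}\cdot\poly$, but a gap remains for MMTs with only $k^{O(1)}$ states. There we prove $2^{\Omega(k\log\log k)}$ against $k!\cdot\poly$, and we do not know whether time $(\log n)^{O(k)}\cdot\poly$ can be achieved. It would also be worthwhile to implement the algorithm of Section~\ref{sec:algo} and to compare it with $\LMMT$ on concrete timed queries.

\begin{thebibliography}{99}
\bibitem{Angluin87} Angluin, D.: Learning regular sets from queries and counterexamples. Inf. Comput. 75(2), 87--106 (1987)
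\bibitem{Angluin88} Angluin, D.: Queries and concept learning. Mach. Learn. 2(4), 319--342 (1988)
\bibitem{Angluin90} Angluin, D.: Negative results for equivalence queries. Mach. Learn. 5, 121--150 (1990)
\bibitem{BFGT25} Balachander, M., Filiot, E., Gentilini, R., Tzevelekos, N.: Register automata with permutations. In: MFCS. LIPIcs, vol. 345, pp. 14:1--14:18 (2025)
\bibitem{BGPSV} Bruy\`ere, V., Garhewal, B., P\'erez, G.A., Staquet, G., Vaandrager, F.W.: Active learning of Mealy machines with timers. In: QEST+FORMATS (2025). Full version: arXiv:2403.02019
\bibitem{CST89} Cameron, P.J., Solomon, R., Turull, A.: Chains of subgroups in symmetric groups. J. Algebra 127(2), 340--352 (1989)
\bibitem{CHJS16} Cassel, S., Howar, F., Jonsson, B., Steffen, B.: Active learning for extended finite state machines. Formal Aspects Comput. 28(2), 233--263 (2016)
\bibitem{DGS26} Doveri, K., Ganty, P., Srivathsan, B.: A Myhill-Nerode characterization and active learning for one-clock timed automata. arXiv:2601.15104 (2026)
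\bibitem{Fujinami26} Fujinami, H.: Efficient nominal automata computation with strong nominal sets. arXiv:2611.22327 (2026)
\bibitem{HPRW96} Hellerstein, L., Pillaipakkamnatt, K., Raghavan, V., Wilkins, D.: How many queries are needed to learn? J. ACM 43(5), 840--862 (1996)
\bibitem{Hopcroft71} Hopcroft, J.: An $n\log n$ algorithm for minimizing states in a finite automaton. In: Theory of Machines and Computations, pp. 189--196 (1971)
\bibitem{KKG23} Kogel, P., Kl\"os, V., Glesner, S.: Learning Mealy machines with local timers. In: ICFEM (2023)
\bibitem{Littlestone88} Littlestone, N.: Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. Mach. Learn. 2(4), 285--318 (1988)
\bibitem{MSSKS17} Moerman, J., Sammartino, M., Silva, A., Klin, B., Szynwelski, M.: Learning nominal automata. In: POPL (2017)
\bibitem{MRT15} Murawski, A.S., Ramsay, S.J., Tzevelekos, N.: Bisimilarity in fresh-register automata. In: LICS (2015)
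\bibitem{RS93} Rivest, R.L., Schapire, R.E.: Inference of finite automata using homing sequences. Inf. Comput. 103(2), 299--347 (1993)
\bibitem{VEB23} Vaandrager, F.W., Ebrahimi, M., Bloem, R.: Learning Mealy machines with one timer. Inf. Comput. 295, 105013 (2023)
\bibitem{VGRW22} Vaandrager, F.W., Garhewal, B., Rot, J., Wi{\ss}mann, T.: A new approach for active automata learning based on apartness. In: TACAS (2022)
\bibitem{Waga23} Waga, M.: Active learning of deterministic timed automata with Myhill-Nerode style characterization. In: CAV (2023)
\bibitem{Zhou24} Zhou, K.: Query learning bounds for advice and nominal automata. arXiv:2409.10822 (2024)
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:sandwich}}\label{app:sandwich}

Fix a prefix $u_h$. Call a schedule for it \emph{admissible} if it satisfies (S1), and for each $i\le h$ satisfies (S2) for the causes in $E_i$. This notion depends only on $u$ and the sets $E_i$.

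Let $\N\in\V$. Every schedule that is legal in $\N$ is admissible. Conversely, suppose that an admissible schedule is not legal in $\N$. Let $i$ be the first index at which (S2) fails. Choose $(c,j)\in\Act_\N(u_i)$ with $\theta_j+c$ minimal, so that $\theta_j+c<\theta_{i+1}$. We have $\theta_i\le\theta_j+c$: this is clear if $j=i$, and otherwise it is (S2) at $i-1$. Hence $\theta_1,\dots,\theta_i,\theta_j+c$ is a legal schedule for $u_i$ in $\N$, and $(c,j)\in E_i$. This contradicts admissibility. So the legal schedules in $\N$ are exactly the admissible ones.

A schedule that is legal in $\Hy$ is admissible, by the first inclusion of the lemma. An admissible schedule is legal in every $\N\in\V$, and hence in $\Hy$, by the second inclusion. Thus all these machines have the same legal schedules for $u_h$. In particular, $u\in L(\Hy)$.

In each of the machines, an active cause $(c,j)$ is therefore enabled after $u_h$ if and only if some admissible schedule has $\theta_{h+1}=\theta_j+c$. A cause in $\En_\Hy(u_h)$ is active in some member of $\V$, so it lies in $E_h$. A cause in $E_h$ is active in $\Hy$, so it lies in $\En_\Hy(u_h)$.\qed

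\section{More details on the learning algorithm}\label{app:main}

\subsection{Proof of Lemma~\ref{lem:cost}}

Execute $\tau$ after $u$ letter by letter, asking a wait query before each timeout. At a star, branch over all enabled timers with position at most $|u|$. A timer times out at most once. So the nodes at a given depth of the search correspond to distinct tuples, of equal length, of distinct timers of $q_u$. There are at most $k!$ such tuples. Each node needs at most one wait query, or one output query at depth $|\tau|$.

For the second claim we build a Moore machine. Its states are the pairs $(u,\sigma)$, where $u\in U$ and $\sigma=(\sigma_1,\dots,\sigma_d)$ is an ordering of $K_T(u)$. The output of $(u,\sigma)$ consists of $d$ and, for each $\tau\in T$, the observation after $u$ of $\tau$ with its stars filled in by $\sigma_1,\sigma_2,\dots$ in order. This observation is taken to be $\bot$ if $\tau$ has more than $d$ stars. The letter $i$ exchanges $\sigma_i$ and $\sigma_{i+1}$ if $i<d$, and does nothing otherwise. Fewer than $k$ letters are needed.

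These exchanges generate all reorderings, and every tuple of distinct elements of $K_T(u)$ is an initial segment of some ordering. Hence $(u,\sigma)$ and $(u',\sigma')$ are equivalent states if and only if $\sigma_i\mapsto\sigma'_i$ is a $T$-isomorphism. The machine has $S\le|U|\,k!$ states. After we sort them by output, Hopcroft's algorithm~\cite{Hopcroft71} computes state equivalence in time $O(kS\log S)$.\qed

\subsection{Proof of Lemma~\ref{lem:progress}}

For a state $q$ of $\M$, let $\Aut_T(q)$ be the group of permutations of $\chi(q)$ that preserve $R_T(q)$. As $T$ grows, the following changes are monotone.
\begin{enumerate}
\item The supports $K_T(q)\subseteq\chi(q)$ grow. This happens at most $nk$ times in total.
\item The partition of $Q$ into $T$-isomorphism classes is refined. This happens at most $n-1$ times.
\item The groups $\Aut_T(q)$ shrink. By~\cite{CST89}, a chain of subgroups of $S_k$ has at most $3k/2$ strict inclusions. So this happens at most $3nk/2$ times in total.
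\end{enumerate}
Let $\tau$ be useful and $T'=T\cup\{\tau\}$. Passing from words to states, there is a $T$-isomorphism $\mu$ from some $q$ to some $q'$ that is not a $T'$-isomorphism. Suppose that neither the supports nor the partition change. Then there is a $T'$-isomorphism $\mu'$ from $q$ to $q'$, and it is also a $T$-isomorphism. The permutation $\mu'^{-1}\mu$, extended by the identity to $\chi(q)$, lies in $\Aut_T(q)$ but not in $\Aut_{T'}(q)$. So every useful test causes one of the three changes.\qed

\subsection{Proof of Lemma~\ref{lem:disagree}}

The continuation $v$ is not empty. If it mentions a position outside $K_T(p)$, then $\obs^\circ(p,v)=\bot$. So $\obs(p,v)\ne\bot$, and (U1) applies.

Assume that it does not. The first letter of $v$ has a transition from $p$ in $\Hy^\circ$ if and only if it has one from $q_p$ in $\M$. Since the observations differ, both transitions exist. Let $pa\in F$ be the corresponding word, and let $p'$ and $\mu$ be the choices made for it. Let $v'$ be $v$ without its first letter, where $\tmo{+1}$ is replaced by $\tmo{|p|+1}$, and $\tmo{+j}$ by $\tmo{+(j-1)}$ for $j>1$. Then $\obs(p,v)$ is $\bot$ if and only if $\obs(pa,v')$ is.

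Suppose that $v'$ mentions a position outside $K_T(pa)$. That timer is not active after the transition of $\Hy^\circ$, so $\obs^\circ(p,v)=\bot$. Hence $\obs(pa,v')\ne\bot$, and (U1) applies to $v'$.

Otherwise, let $v''=\mu^{-1}(v')$. The transition of $\Hy^\circ$ has the same output as that of $\M$. If $\tmo{+1}$ occurs in $v$, it also starts the same constant. So $\obs(p,v)$ and $\obs^\circ(p,v)$ arise from $\obs(pa,v')$ and $\obs^\circ(p',v'')$, respectively, by prepending the same pair, where $\bot$ stays $\bot$. Therefore
\[
\obs(pa,v')\ne\obs^\circ(p',v'').
\]
If $\obs(p',v'')\ne\obs(pa,v')$, then (U2) applies. If not, $(p',v'')$ is a shorter disagreement, and we repeat the argument. There are at most $|v|$ rounds, each with $O(|v|)$ queries.\qed

\subsection{Proof of Lemma~\ref{lem:cex}}

Use wait queries to find the longest prefix $u$ of $w$ in $L(\M)$. We read symbolic words as continuations of $\varepsilon$, by writing $\tmo{+j}$ for $\tmo{c,j}$. We check the following pairs and stop at the first disagreement.
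\begin{enumerate}
\item The pair $(\varepsilon,u)$, and the pairs $(\varepsilon,u_i\,\tmo{+j})$ for $1\le j\le i\le|u|$.
\item For each $i\le|u|$, let $p$ be the state of $\Hy^\circ$ after $u_i$. For each $y\in K_T(p)$, choose an instance $v$ of a test in $T$ that mentions $y$ and has $\obs(p,v)\ne\bot$. Check $(p,v)$ and $(\varepsilon,u_i\hat v)$. Here $\hat v$ is $v$ with each new timeout shifted by $i$, and each old timeout replaced by a reference to the letter of $u_i$ on which $\Hy^\circ$ started that timer.
\end{enumerate}
These are polynomially many pairs, each of length at most $|w|+\lambda$. Suppose that none is a disagreement.

By the first group, $\Hy^\circ$ has a run on $u$ with the same outputs as $\M$ and the same constants in its timeouts. So $u\in W(\Hy)$ and $\out_\Hy(u)=\out_\M(u)$. Now let $(c,j)\in\En_\M(u_i)$. The observation of $u_i\,\tmo{+j}$ in $\M$ is not $\bot$ and shows $c$ at place $j$. The same then holds in $\Hy^\circ$. Thus $\En_\M(u_i)\subseteq\Act_\Hy(u_i)$.

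Next let $(c,j)\in\Act_\Hy(u_i)$ be the cause of the timer $x_y$, and take $v$ as in the second group. We have $\obs^\circ(p,v)=\obs(p,v)\ne\bot$. So $\obs^\circ(\varepsilon,u_i\hat v)$ is not $\bot$, and it shows $c$ at place $j$, since $\hat v$ contains $\tmo{+j}$. The observation in $\M$ is the same. So in $\M$ the $j$-th letter starts a timer with the constant $c$, and this timer times out after the $i$-th letter. Thus $\Act_\Hy(u_i)\subseteq\Act_\M(u_i)$.

By Lemma~\ref{lem:sandwich} with $\V=\{\M\}$, and Lemma~\ref{lem:notcex}, $w$ is not a counterexample. This is a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Adding tests keeps the words of $B$ pairwise non-isomorphic, and so does \textbf{Promotion}. Hence $|B|\le n$ at all times, and there are fewer than $n$ promotions. Every other step, except the last, adds a useful test. By Lemma~\ref{lem:progress} the algorithm terminates, after at most $n+5nk/2$ equivalence queries. It returns a hypothesis that the teacher has accepted.

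Each new test is at most $\ell$ letters longer than the longest earlier one. So $T$ has $O(n(k+1))$ tests, each of length $O(n(k+1)\ell)$. The set $B\cup F$ has at most $1+n(|I|+k)$ words, each of length at most $n$. By Lemmas~\ref{lem:cost}, \ref{lem:disagree} and~\ref{lem:cex}, every step takes time $k!\cdot\poly$, including its queries.

Each hypothesis is total, with $|B|\le n$ states and at most $k$ active timers per state. If MMTs are required, we remove the renamings before each equivalence query. This gives at most $n\,k!$ states, takes time $k!\cdot\poly$, and preserves the set of counterexamples.\qed

\section{Proof of Theorem~\ref{thm:queries}}\label{app:queries}

\subsubsection{Records and candidates.}
For each counterexample $w$, the learner records the longest prefix $u$ of $w$ in $L(\M)$, the sets $E_i=\En_\M(u_i)$, and $\out_\M(u)$. This takes at most $|w|+2$ queries. A machine is \emph{consistent} with the record if its language contains $u$ and it has the same sets $E_i$ and the same outputs on $u$.

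Let $C$ be the set of constants in the records. Let $O'$ be the set of outputs in the records, together with one default output. The learner also keeps a bound $s$, initially $1$. A \emph{candidate} is a total gMMT whose states and timers are taken from fixed sets of size $s$, with outputs in $O'$ and constants in $C\cup\{\infty\}$. A timer started with $\infty$ never expires. We leave it out of $\Act$, and leave its timeouts out of $W$. The proof of Lemma~\ref{lem:sandwich} is unaffected by this convention. Let $\V$ be the set of candidates that are consistent with all records. Whenever $\V$ is empty, the learner doubles $s$.

We claim that $\V\ne\emptyset$ if $s\ge\max(n,k)$. Rename the timers of $\M$ so that only $k$ are used. Replace the constants outside $C$ by $\infty$ and the outputs outside $O'$ by the default, and totalize. Call this candidate $\M'$. For every record we have $u\in W(\M')$, with the right outputs, and $E_i\subseteq\Act_{\M'}(u_i)\subseteq\Act_\M(u_i)$. By Lemma~\ref{lem:sandwich}, $\M'$ is consistent. Hence $s<2\max(n,k)$ throughout.

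\subsubsection{The majority machine.}
For a symbolic word $u$, let $A(u)$ be the set of causes that lie in $\Act_\N(u)$ for more than half of the $\N\in\V$. Here $\Act_\N(u)$ is empty if $u\notin W(\N)$. The following properties hold.
\begin{itemize}
\item Each position occurs in at most one cause of $A(u)$, as two majorities intersect.
\item Every cause in $A(ua)$ with position at most $|u|$ lies in $A(u)$.
\item If $a=\tmo{c,j}$, then $(c,j)\notin A(ua)$.
\end{itemize}
So there is a total machine, a priori infinite, whose states are words and whose active timers after $u$ have the causes $A(u)$. On each step, let it produce the output given by more than half of $\V$, or the default if there is no such output.

To make it finite, define the \emph{type} of $u$. It lists the state of each $\N\in\V$ after $u$, or the fact that $\N$ has no run on $u$. It also lists the constant of each active timer of each $\N$, and which of all these timers have the same position. There are finitely many types. Name each cause in $A(u)$ by the first pair $(\N,x)$, in a fixed order, such that the timer $x$ of $\N$ has this cause. The type of $u$ and the next action, so named, determine the next type, the output and the update. The types therefore form a finite total gMMT $\Hy$ with $\Act_\Hy(u)=A(u)$ for all $u\in W(\Hy)$. The learner removes the renamings and submits it.

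\subsubsection{Counting queries.}
Let $w$ be a counterexample, with record $u$ and $E_i$. Let $\V'$ be the set of members of $\V$ that are consistent with this record, and suppose that $|\V'|>|\V|/2$. Then $E_i\subseteq A(u_i)$ for all $i$. By induction on the prefixes, $u\in W(\Hy)$, and $\Hy$ has the recorded outputs. Every cause in $A(u_i)$ is active in some member of $\V'$, since two majorities intersect. By Lemma~\ref{lem:sandwich} applied to $\V'$, and Lemma~\ref{lem:notcex}, $w$ is not a counterexample. This contradiction shows that $|\V'|\le|\V|/2$.

Call a period in which $s$, $C$ and $O'$ do not change a \emph{phase}. The machine $\M$ has at most $n(|I|+k)$ transitions, so there are $O(n(|I|+k))$ phases. In a phase, the logarithm of the number of candidates is
\[
O\bigl(s^2(|I|+s)\log(s+|C|+|O'|)\bigr).
\]
Each counterexample halves $\V$ or ends the phase. So the number of equivalence queries is polynomial in $n$, $k$ and $|I|$.

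\subsubsection{A shortest result.}
After the answer \textbf{yes}, the learner holds a total MMT equivalent to $\M$, and needs no more queries. It enumerates MMTs by the length of their encoding, and returns the first one that is complete and equivalent to $\M$. A machine has these two properties if and only if its totalization, with a fresh output on the added transitions, is equivalent to the accepted hypothesis.

This is decidable. The zone construction of~\cite[Lemma~1]{BGPSV} turns any complete MMT into an equivalent s-learnable one. Two s-learnable machines are equivalent if and only if, at each of the finitely many reachable types of the pair, they have transitions for the same causes and give the same outputs.\qed

\section{More details on the lower bounds}\label{app:lower}

\subsection{Proof of Lemma~\ref{lem:adversary}}

Define an \emph{ideal behavior} with language $L$. Its last output on a word is $1$ if the word is full with a label $(b,b,\mathrm{id})$, and $0$ otherwise.

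\subsubsection{Each word exposes few keys.}
Choose the key uniformly at random. If $b=b'$, then $\alpha_{b'}^{-1}\alpha_b=\mathrm{id}$. If $b_i\ne b'_i$ for some $i$, then $\alpha_{i,b_i}$ occurs exactly once in this product and is independent of the other factors. The product is then uniform in $\Gamma$. A word of $L$ has at most one full prefix. So, by (L1), the outputs of $\M_\alpha$ on a given word differ from the ideal ones with probability at most $1/|\Gamma|$.

\subsubsection{The ideal behavior needs a large machine.}
Suppose that $\Hy$ agrees with the ideal behavior, in membership and outputs, on all words of length at most $\ell_0$. By (L2), after $u^b$ the machine $\Hy$ has an active timer for each position mentioned in the $v^{b'}$. The \emph{signature} of $b$ consists of the state of $\Hy$ after $u^b$ and the names of these timers. There are at most $|Q|\cdot|X|^k$ signatures.

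If $b\ne b'$ had the same signature, then $v^b$ would follow the same transitions of $\Hy$ after $u^b$ and after $u^{b'}$. But the ideal last output is $1$ in the first case and $0$ in the second. So $|Q|\cdot|X|^k\ge2^m$. Call a hypothesis that satisfies this inequality \emph{large}.

\subsubsection{The adversary.}
Answer output and wait queries according to the ideal behavior. For a hypothesis that is not large, return a word of length at most $\ell_0$ on which it differs from the ideal behavior. These answers do not depend on the key, and none is \textbf{yes}. Answers to wait queries are correct for all keys. Any other answer is correct for $\M_\alpha$ unless the outputs of $\M_\alpha$ on the word concerned differ from the ideal ones. So it is incorrect for at most a fraction $1/|\Gamma|$ of the keys.

Run the learner until it has asked $|\Gamma|-1$ queries or is about to submit a large hypothesis. By the union bound, all answers given are correct for some key. Against this key the learner has not finished.\qed

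\subsection{Proof of Lemma~\ref{lem:families}}

\subsubsection{A criterion for scripted machines.}
Suppose that a scripted machine has the following properties.
\begin{enumerate}
\item[(i)] In a full run every started timer times out, and the run has a legal schedule with strictly increasing positive times.
\item[(ii)] After a proper prefix of a full run, every timer with a timeout transition is the next to time out in some full extension, and no other timer is enabled.
\end{enumerate}
We show that it is s-learnable and race-avoiding. It is complete by (ii). Every run consists of a prefix of a full run, possibly one action that leaves the script, and possibly some inputs in the sink.

Extend the prefix to a full run. If the action that leaves the script is a timeout of $x$, choose the extension so that $x$ is the next timer to time out. Keep the times that (i) gives for the prefix. The active timers then expire at distinct times, all later than the last action of the prefix. Schedule a deviating timeout of $x$ at its expiry time, which is the earliest of these. Schedule a deviating input, or the end of the run, shortly after the prefix. In the sink, use any increasing times. This schedule is legal and has the form required for race-avoidance.

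\subsubsection{The family of Section~\ref{sec:gfamily}.}
There are $k+2m$ states for the input slots, at most $2k$ for the timeout slots, and the sink. The timers may expire in any order and all have transitions, so (ii) holds.

For (i), take a full run with label $(b,b',\pi)$ and put $D=(k+1)^2+2m$. Start the $j$-th timer at time $j(k+1)+\pi(j)$. These times increase and are smaller than $(k+1)^2$. Place the next $2m$ inputs at the times $(k+1)^2+1,\dots,D$. The $j$-th timer expires at time $D+\pi(j)$, as required.

The language does not depend on the key, as symbolic words mention only positions and constants. Let $\gamma=\alpha_{b'}^{-1}\alpha_b$. After all inputs, the $j$-th timer started is called $x_{\gamma(j)}$. The flag stays set if and only if $x_i$ is the $i$-th to expire for every $i$, that is, if and only if $\pi=\gamma$. This is (L1). For (L2), let $u^b=0^kb_1\cdots b_m$ and $v^{b'}=b'_m\cdots b'_1\,\tmo{1}\cdots\tmo{k}$. Finally, $\ell_0=2k+2m$.

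\subsubsection{The family of Section~\ref{sec:mfamily}.}
During stage $g$, only generations $g-t,\dots,g$ can be active, and they use distinct banks. The children started in one stage are distinct because $\eta$ is a permutation. So every input of the script starts at most one timer, which was inactive, and nothing is renamed.

A state stores the stage, the set of indices $j$ already handled in this stage, the index whose child is due (if any), and one bit, which is the bit of the layer or the flag. For a fixed key, this determines the active timers and the next constant. The machine is thus an MMT with $O(mt\cdot2^r\cdot r)=O(mk2^r)$ states. Its script has length $\ell_0=(4m+2)tr$.

We check (ii). We have $D_g-D_{g-t}=\Lambda t(2g+t)$, and $0<i\Delta_{g-t}<\Lambda$ for $1\le i\le r$. So the constants are positive, and those of a younger generation are strictly larger than those of an older one. A timer of a younger generation is also started later. It therefore expires strictly after every active timer of the oldest generation, and is not enabled. On the other hand, the next timeout slot of the script belongs to the oldest active generation, and any active timer of that generation may fill it.

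We check (i). In a full run, let the $i$-th timer started in stage $g$ be the $\kappa_g(i)$-th of its generation to expire. Schedule
\begin{align*}
&\text{the $i$-th timeout of stage $g>t$ at time} && D_{g-t}+i\Delta_{g-t},\\
&\text{the $i$-th input of stage $g\le G$ at time} && D_{g-t}+i\Delta_{g-t}+\kappa_g(i)\Delta_g.
\end{align*}
These times are positive and strictly increasing, because
\[
0<\kappa_g(i)\Delta_g<\Delta_{g-t}\qquad\text{and}\qquad(r+1)\Delta_{g-t}\le\Lambda\le D_{g-t+1}-D_{g-t}
\]
for $1\le g\le G$, and the second inequality also holds for $G<g<G+t$. The timer started by the $i$-th input of stage $g$ has the constant $c_{g,i}$, so it expires at time $D_g+\kappa_g(i)\Delta_g$. This is the time of the $\kappa_g(i)$-th timeout of stage $g+t$, which gives (S1). Since every timer is active only until its own timeout, (S2) follows.

The constants, the script and the generation of each position do not depend on the key. Hence neither does the language. The parent of a timer is the one that timed out just before it was started, so the label is determined by the symbolic word. Let $\gamma=\alpha_{b'}^{-1}\alpha_b$. Composing the permutations of the $2m$ layers shows that the last descendant of $x_{\beta,j}$ has index $\gamma_\beta(j)$. So the flag stays set if and only if $\pi=\gamma$. This is (L1).

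For (L2), let every generation expire in the order in which it was started. Let all inputs of layer $0$ be $0$, and let all inputs of any other layer equal its bit. Take layers $0,\dots,m$ as $u^b$, and the remaining layers as $v^{b'}$. Then $\pi=\mathrm{id}$. The old timeouts of $v^{b'}$ are those of the $tr\le k$ timers started in layer $m$, whose positions do not depend on $b$ or $b'$.\qed

\subsection{Proof of Theorem~\ref{thm:lower} and Corollary~\ref{cor:lower}}

Apply Lemma~\ref{lem:adversary} to the families of Lemma~\ref{lem:families}, for which $|\Gamma|$ is $k!$ and $(r!)^t$, respectively. If $|Q|\cdot|X|^k\ge2^m$, then $\max(|Q|,|X|)\ge2^{m/(k+1)}$. This proves the theorem.

For the corollary, take $m=k^2(k+1)$. Counterexamples then have length $O(k^4)$. The learner asks $N$ queries, or writes a hypothesis with at least $2^{k^2}\ge N$ states or timers. In both cases it takes time $\Omega(N)$.
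\begin{enumerate}
\item Let $t=\lceil\log_2r\rceil$ and $r\to\infty$. Then $n=O(k^42^r)=2^{o(k)}$, and $\ln N\ge tr(\ln r-1)=(1-o(1))\,k\ln k$. So $N=(k!)^{1-o(1)}$, whereas $\poly=2^{o(k)}$.
\item Let $t=2^r$. Then $n=O(k^5)$ and $N=2^{\Omega(k\log\log k)}$.
\item The first family has $n=O(k^3)$ and $N=k!$.
\end{enumerate}
In all three cases $k^{O(k)}\cdot\poly<2^{k^2}$ for large $k$. A learner whose hypotheses have this size must therefore ask $N$ queries.\qed

\end{document}
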